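\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[algo2e,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{The Critical Coalition Size for Permutation Manipulations\\ in the Gale-Shapley Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large a coalition of women must be to manipulate the men-proposing Gale-Shapley algorithm when its members can only reorder their lists. For the uniformly random market with $n$ men, $n$ women and a coalition fixed in advance, we show that the critical size is $n/\ln^3 n$, up to a factor of $\ln\ln n$. Below this size, the probability that any joint report improves the partner of a given woman tends to zero. Above it, the coalition can make almost every woman strictly better off and lower the women's average rank from about $n/\ln n$ to $n^{o(1)}$, with each member moving at most one man. We also show that manipulations with a stable outcome, which include all pure Nash equilibria, help only a vanishing fraction of the women, even if every woman takes part. This is in contrast with truncation, where a single strategic woman is known to overturn the market.
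\end{abstract}

\section{Introduction}

The algorithm of Gale and Shapley~\cite{GS} is the standard way to clear a two-sided market without money. In its men-proposing version, an unmatched man proposes to the best woman he has not yet tried, and each woman holds the best proposal she has seen. The result is the stable matching that is best for the men and worst for the women. No man gains by lying, but women sometimes do, and no stable mechanism is truthful for both sides~\cite{DF,Roth82}.

The women have a great deal to gain. In a market with $n$ agents on each side and uniformly random preferences, the average rank of a man's partner is about $\ln n$, while that of a woman's partner is about $n/\ln n$~\cite{Pittel89}. Moreover, the men's advantage is fragile. If one woman may declare men unacceptable, her optimal report lowers the expected average rank of all women to about $\ln^2 n$~\cite{Kupfer18,Kupfer26}.

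\subsection{Motivations}

In many admissions systems, an institution may reorder its applicants but may not strike them from its list. Gusfield and Irving~\cite{GI} asked what can be achieved by such permutations. Shen, Deng and Tang~\cite{SDT} studied the question for coalitions, prompted by the leagues that Chinese universities formed to recruit students. They compute, in polynomial time, a manipulation that is Pareto-optimal among those with a stable outcome, and they show that it can be chosen to be a Nash equilibrium. They also prove that deciding whether all members can strictly gain is NP-complete.

These results tell a league how to find its best manipulation. They leave open how much that manipulation is worth, and this is what a regulator needs to know. Do complete lists protect the algorithm against collusion? If so, against coalitions of what size? We answer both questions for the uniformly random market.

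\subsection{Results}

Let $L$ be a set of $k$ women, fixed before the preferences are drawn. Its members see the entire profile and jointly choose their reports.

We first show that the algorithm withstands coalitions of nearly linear size. If $k=o(n/(\ln^3 n\ln\ln n))$, then no joint report raises the men's average rank above $(1+o(1))\ln n$, and the probability that \emph{some} joint report helps a given woman is $o(1)$ (Theorem~\ref{thm:small}). This holds even if the coalition accepts an unstable outcome and sacrifices all other members for her.

The same conclusions hold for coalitions of every size if the outcome must be stable, as in~\cite{SDT} (Theorem~\ref{thm:eq}). Hence all pure Nash equilibria of the manipulation game agree with the truthful outcome on all but $o(n)$ women.

We then show that the protection breaks down just above the first bound. If $k\ge 10^5 n/\ln^3 n$, the coalition can make all but $n^{3/4}$ women strictly better off and bring the women's average rank down to
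\[
(\ln n)^{O(1)}\exp\Big(20\sqrt{n/(k\ln n)}\Big)
\]
(Theorem~\ref{thm:large}). This is $n^{o(1)}$ as soon as $k\ln^3 n/n\to\infty$, and it is polylogarithmic for $k\ge n/\ln n$. The critical size is therefore $n/(\ln n)^{3+o(1)}$. A factor of $\ln\ln n$ separates the two bounds, and we do not close it.

Both bounds start from the fact that the algorithm stops when the last woman receives her first proposal. To prolong the run, the coalition must keep the men away from some woman. A man proposes to about $\kappa=k\ln n/n$ members on average. We show that the number of men who must be controlled grows roughly like $\exp(\kappa^{-1/2})$, and this reaches a power of $n$ when $\kappa$ is about $1/\ln^2 n$.

\subsection{Additional Related Works}

Teo, Sethuraman and Tan~\cite{TST} compute the best permutation for one woman, and their simulations suggest that she rarely gains in a random market. Kobayashi and Matsui~\cite{KM} characterize the matchings that all women together can force with complete lists, and Gonczarowski~\cite{Gon} shows that very short blacklists let them force any matching. Inconspicuous manipulations appear in~\cite{SDT,VG}.

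Earlier guarantees against manipulation in large random markets assume short lists~\cite{IM,KP} or unequal sides~\cite{AKL}. Under these assumptions few agents have more than one stable partner. In the balanced market with complete lists most agents have many~\cite{Pittel92}, so a different argument is needed. The closest results on coalition size concern truncation. Besides the results of Kupfer~\cite{Kupfer18,Kupfer26} on one woman, Ndiaye, Norin and Vetta~\cite{NNV} show that $(\frac12+o(1))\ln n$ well-chosen women suffice, in expectation, to force the women-optimal stable matching.

Our main estimate extends Knuth's integral formula~\cite{Knuth,Pittel89} and its version for two matchings, due to Lennon and Pittel~\cite{LP}, to pairs of configurations with defects. The square-root exponential growth above resembles that of the min-plus tree analyzed by Auffinger and Cable~\cite{AC}, although we use none of their results.

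\section{Preliminaries}\label{sec:pre}

Let $M$ and $W$ be sets of $n$ men and $n$ women. As in~\cite{Pittel89}, preferences are generated by independent \emph{values} $x(m,w)$ and $y(m,w)$, uniform on $[0,1]$. Man $m$ prefers women with smaller $x(m,\cdot)$, and woman $w$ prefers men with smaller $y(\cdot,w)$. The values $x(\cdot,w)$ and $y(\cdot,w)$ form the \emph{column} of $w$. Ranks always refer to true preferences, and rank $1$ is best. We run the algorithm one proposal at a time; the set of proposals does not depend on their order. We assume that $n$ is large, and write w.h.p.\ for ``with probability $1-o(1)$''.

\begin{definition}[Permutation manipulation]
Let $L\subseteq W$ be a fixed set of $k$ \emph{members}. In a permutation manipulation by $L$, each member reports a strict order of all men, which may depend on the whole profile, and all other agents are truthful. The output of the algorithm is the \emph{induced matching}. The manipulation is \emph{inconspicuous} if each member moves at most one man up her true list.
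\end{definition}

Let $\mu_0$ be the truthful outcome. We use the following classical facts.

\begin{fact}[\cite{Wilson,Pittel89,Pittel92}]\label{fact}
The truthful run makes at most $n(1+\ln n)$ proposals in expectation. W.h.p.\ it makes $(1+o(1))n\ln n$ proposals, and no man makes more than $O(\ln^2 n)$ of them.
\end{fact}

\subsection{States}

We need to combine many manipulations into one object, which will not be a matching.

\begin{definition}[State]
A state is any map $\alpha:M\to W$. Man $m$ is \emph{placed} at $\alpha(m)$, and his \emph{cutoff} is $\alpha_m=x(m,\alpha(m))$. The \emph{level} of the state is $|\alpha|=\sum_m\alpha_m$. Man $m$ is a \emph{suitor} of $w$ if $x(m,w)\le\alpha_m$. He is \emph{settled} if he is the suitor whom $\alpha(m)$ truly likes best. The \emph{defect} of $\alpha$ is the number of unsettled men.
\end{definition}

We write $\alpha\le\alpha'$ if $\alpha_m\le\alpha'_m$ for all $m$. The \emph{meet} $\alpha\wedge\alpha'$ gives each man the smaller of his two cutoffs, and the \emph{join} $\alpha\vee\alpha'$ gives him the larger. Passing to the meet only removes suitors, so
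\begin{equation}\label{eq:meet}
\text{a man unsettled in $\alpha\wedge\alpha'$ is unsettled, at the same woman, in $\alpha$ or in $\alpha'$.}
\end{equation}
The level controls the men's average rank. The proof is in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:rank}
Fix $\varepsilon>0$. W.h.p., in every state $\alpha$ the men's average rank is at most $(1+\varepsilon)|\alpha|+\sqrt{\ln n}$. The same holds with the sexes exchanged.
\end{lemma}

\subsection{Admissible Matchings}

\begin{definition}[Admissible matching]
A bijective state is $L$-admissible if the partner of every woman outside $L$ is settled and some woman has exactly one suitor.
\end{definition}

Such a matching has defect at most $k$, and it remains admissible when $L$ is enlarged. Admissibility does not depend on the members' true preferences.

\begin{lemma}\label{lem:adm}
The matching induced by a permutation manipulation by $L$ is $L$-admissible. If it is stable for the true preferences, then it is $\emptyset$-admissible.
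\end{lemma}
\begin{proof}
The suitors of a woman are the men who proposed to her, and a truthful woman keeps the best of them. The last proposal displaces nobody, so it is the only one that its recipient gets. In a stable matching every man is settled.
\end{proof}

The woman with one suitor is the root of the suitor graphs of~\cite{KM,SDT}. We use no other property of those graphs.

\section{Small Coalitions}\label{sec:small}

\begin{theorem}\label{thm:small}
Let $k=o\big(n/(\ln^3 n\,\ln\ln n)\big)$.
\begin{enumerate}
\item W.h.p., the men's average rank is at most $(1+o(1))\ln n$ in every $L$-admissible matching.
\item For each woman $w$, the probability that some $L$-admissible matching gives $w$ a better partner than $\mu_0$ is $o(1)$.
\end{enumerate}
In particular, both statements hold for the matchings induced by permutation manipulations by $L$.
\end{theorem}

Throughout this section we fix $\varepsilon\in(0,1)$. By enlarging $L$ we may assume that $k\ge n/\ln^4 n$, and that $L$ contains the woman in part~2.

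A single long run misses a given woman with small probability, but there are far too many manipulations for a union bound. We instead show that the meet of \emph{all} long runs is still long. A woman then has to be missed by only one state. The proofs of Lemmas~\ref{lem:comp} and~\ref{lem:cap} are deferred to Appendix~\ref{app:small}.

\subsection{Near Comparability}

The key fact is that states with small defect are almost totally ordered.

\begin{lemma}[Near comparability]\label{lem:comp}
There is an absolute constant $C_0$ with the following property. Let $1\le D\le n/100$ and $4\le\Lambda\le n$, and put
\[
\theta=\theta(D,\Lambda)=C_0\sqrt{D\ln(n\Lambda/D)/n}.
\]
With probability at least $1-1/n$, any two states with defects at most $D$ and levels in $[4,\Lambda]$ satisfy
\[
|\alpha\wedge\alpha'|\ge(1-\theta)\min(|\alpha|,|\alpha'|),\qquad
|\alpha\vee\alpha'|\le(1+\theta)\max(|\alpha|,|\alpha'|).
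\]
\end{lemma}

A family of any size costs only $h=\lceil\log_2 n\rceil$ applications of this lemma.

\begin{lemma}[Doubling]\label{lem:double}
Suppose that the conclusion of Lemma~\ref{lem:comp} holds for $(D,\Lambda)$, with $\theta<1$. Let $\F$ be a nonempty family of states.
\begin{enumerate}
\item If all levels lie in $[R,\Lambda]$, where $(1-\theta)^hR\ge4$, and every meet of one or more states of $\F$ has defect at most $D$, then $|\bigwedge\F|\ge(1-\theta)^hR$.
\item If all levels lie in $[4,R]$, where $(1+\theta)^hR\le\Lambda$, and every join of one or more states of $\F$ has defect at most $D$, then $|\bigvee\F|\le(1+\theta)^hR$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each man, choose a state of $\F$ in which his cutoff is smallest. These $n$ states have the same meet as $\F$. Combine them along a binary tree of height $h$, and apply Lemma~\ref{lem:comp} at each node. Joins are treated in the same way.
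\end{proof}

We assume from now on that Lemma~\ref{lem:comp} holds for two choices of parameters, for which
\begin{equation}\label{eq:theta}
\theta(3k,n)=o(1),\qquad
\theta(5k\ln n,4\ln n)=O\Big(\sqrt{k\ln n\ln\ln n/n}\Big)=o(1/h).
\end{equation}

\subsection{The Length of a Manipulated Run}

To keep the defects of meets small, we first cut every state down to a fixed one.

\begin{lemma}\label{lem:cap}
For each woman $w$ there is a state $\nu^w$ that places nobody in $L\cup\{w\}$ and is determined by the columns outside $L\cup\{w\}$, such that w.h.p., for all $w$:
\begin{enumerate}
\item $2\ln n\le|\nu^w|\le3\ln n$, and $\nu^w$ has defect at most $2k$;
\item at most $4k\ln n$ men are suitors of a member in $\nu^w$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:level}
W.h.p., every $L$-admissible matching has level at most $(1+\varepsilon)\ln n$.
\end{lemma}
\begin{proof}
Fix a woman $w$ and a man $m^*$, and write $\nu=\nu^w$. Let $\F(w,m^*)$ consist of the states $\beta\le\nu$ such that
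\begin{enumerate}
\item[(a)] $|\beta|\ge(1+2\varepsilon/3)\ln n$;
\item[(b)] no man other than $m^*$ is placed at $w$;
\item[(c)] every unsettled man $m$ is placed in $L\cup\{w\}$, or has $\beta(m)=\nu(m)$ and is unsettled in $\nu$.
\end{enumerate}
Define $\F(w,\emptyset)$ in the same way, but with nobody placed at $w$. Let $\gamma(w,m^*)$ and $\gamma(w,\emptyset)$ be the meets of these families, when they are nonempty. The family $\F(w,m^*)$ depends on the column of $w$ only through $x(m^*,w)$, and $\F(w,\emptyset)$ does not depend on it at all.

By~\eqref{eq:meet}, properties (b) and (c) pass to meets. On the event of Lemma~\ref{lem:cap}, every meet therefore has defect at most $4k\ln n+1+2k\le5k\ln n$. By Lemma~\ref{lem:double} and~\eqref{eq:theta}, w.h.p.\ all the states $\gamma(\cdot,\cdot)$ that exist have level at least $(1+\varepsilon/3)\ln n$.

Suppose that these events hold and that an admissible $\alpha$ has level above $(1+\varepsilon)\ln n$. Let $w$ be a woman with a single suitor $m^*$, who is then her partner. The state $\alpha\wedge\nu^w$ satisfies (a) by Lemma~\ref{lem:comp} with parameters $(3k,n)$. It also satisfies (b) and (c), so it belongs to $\F(w,m^*)$. Hence $\gamma(w,m^*)\le\alpha$, and one of the following events occurs.
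\begin{itemize}
\item $E(w,m^*)$: we have $x(m^*,w)\le\nu^w_{m^*}$ and $|\nu^w|\le3\ln n$, the state $\gamma(w,m^*)$ has level at least $(1+\varepsilon/3)\ln n$, and in it $w$ has no suitor other than $m^*$.
\item $E(w,\emptyset)$: the state $\gamma(w,\emptyset)$ has level at least $(1+\varepsilon/3)\ln n$, and in it $w$ has no suitor.
\end{itemize}
Indeed, if $x(m^*,w)>\nu^w_{m^*}$, then the two families coincide and the second event occurs.

Reveal the other columns first, then $x(m^*,w)$, and then the rest of the column of $w$. Since $\prod_{m\ne m^*}(1-\gamma_m)\le e^{1-|\gamma|}$ for any state $\gamma$, we obtain
\[
\sum_{m^*}\Pr[E(w,m^*)]\le 3\ln n\cdot e\,n^{-1-\varepsilon/3},\qquad
\Pr[E(w,\emptyset)]\le n^{-1-\varepsilon/3}.
\]
The sum over all $w$ is $o(1)$.
\end{proof}

\subsection{The Gain of One Woman}

For $w\in L$, let $\Pi_w$ be the set of men who are suitors of $w$ in at least one $L$-admissible matching.

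\begin{lemma}\label{lem:suitors}
For each $w\in L$, w.h.p.\ $|\Pi_w|\le(1+4\varepsilon)\ln n$.
\end{lemma}
\begin{proof}
Call a state \emph{full} if every woman outside $L$ has a settled man placed at her. A full state has defect at most $k$. Joins of full states are full. To see this, take the best suitor of a non-member in the join. In each state in which he is her suitor he is her best one, so he is placed at her. In the other states his cutoff is smaller. Thus he is placed at her in the join.

Let $\G$ be the family of full states that place nobody at $w$ and have level in $[4,(1+\varepsilon)\ln n+5]$, and let $\omega$ be its join. The family is independent of the column of $w$. By Lemma~\ref{lem:double} and~\eqref{eq:theta}, w.h.p.\ $|\omega|\le(1+2\varepsilon)\ln n$ if $\G$ is nonempty. Given the other columns, the number of suitors of $w$ in $\omega$ is a sum of independent indicators with mean $|\omega|$. So w.h.p.\ it is at most $(1+3\varepsilon)\ln n$.

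Let $\alpha$ be admissible, and let $m$ be the partner of $w$. If $w$ is not his last choice, move him to the next woman on his list, and call the result $\alpha^+$. This state is full and places nobody at $w$. By Lemma~\ref{lem:level}, its level is at most $(1+\varepsilon)\ln n+1$. By Fact~\ref{fact} and Lemma~\ref{lem:rank}, w.h.p.\ $\mu_0^+$ exists and has level at least $4$. Hence $\alpha^+\in\G$, or else $|\alpha^+|<4$ and $\alpha^+\vee\mu_0^+\in\G$. In both cases $\alpha\le\omega$.

If $w$ is the last choice of $m$, then every other woman has two suitors, namely $m$ and her partner. So $m$ is the only suitor of $w$. It follows that $\Pi_w$ contains only suitors of $w$ in $\omega$ and men who rank $w$ last. The expected number of the latter is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Part~1 follows from Lemmas~\ref{lem:rank} and~\ref{lem:level}, since $\varepsilon$ is arbitrary.

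For part~2, let $\Pi^0_w\subseteq\Pi_w$ be the set of men who propose to $w$ in the truthful run. We first show that w.h.p.\ $|\Pi^0_w|\ge(1-2\varepsilon)\ln n$. Call a proposal \emph{eligible} if its author has not yet proposed to $w$. Given the earlier proposals, an eligible proposal goes to $w$ with probability at least $1/n$. So w.h.p.\ either the run has fewer than $(1-\varepsilon)n\ln n$ eligible proposals, or $w$ receives at least $(1-2\varepsilon)\ln n$ proposals. If $|\Pi^0_w|<\ln n$, then by Fact~\ref{fact} only $O(\ln^3 n)$ proposals are ineligible, which rules out the first case.

Now condition on everything except $y(\cdot,w)$. This fixes $\Pi_w$, because $w\in L$. The event $\Pi^0_w=T$ depends only on the order in which $w$ ranks the men of $T$. Given this event, her favorite man in $\Pi_w$ therefore lies in $T$ with probability $|T|/|\Pi_w|$. If he does, he is her partner in $\mu_0$, and no admissible matching improves on him. By Lemma~\ref{lem:suitors}, the probability that $w$ can gain is at most
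\[
\E\big[1-|\Pi^0_w|/|\Pi_w|\big]\le6\varepsilon+o(1).\qedhere
\]
\end{proof}

\section{Incentive Properties}\label{sec:eq}

In the manipulation game of~\cite{SDT}, each woman in some set chooses a complete list and values the induced matching by her true preference. If truncation were allowed, the women-optimal stable matching would be an equilibrium outcome of the game among all women~\cite{GaleSoto}. With complete lists, almost nothing changes in equilibrium.

\begin{theorem}\label{thm:eq}
Let $\mathcal S$ be the set of matchings that are stable for the true preferences and are induced by some complete reports of the women. Then $\mathcal S$ contains the outcome of every pure Nash equilibrium of every manipulation game. W.h.p., the men's average rank is $(1+o(1))\ln n$ throughout $\mathcal S$, and all but $o(n)$ women have the same partner in all matchings of $\mathcal S$.
\end{theorem}
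\begin{proof}
The first statement is Roth's argument~\cite{Roth84}. If $(m,w)$ blocks an induced matching, then $m$ proposed to $w$ and was rejected, so $w$ is a player. If she moves $m$ to the top of her report, the run is unchanged until he proposes to her, and she then keeps him. So the reports were not an equilibrium.

By Lemma~\ref{lem:adm}, every matching in $\mathcal S$ is $\emptyset$-admissible. Being stable, it is weakly worse than $\mu_0$ for every man and weakly better for every woman. Now apply Fact~\ref{fact}, Theorem~\ref{thm:small} with $L=\emptyset$, and Markov's inequality.
\end{proof}

\section{Large Coalitions}\label{sec:large}

\begin{theorem}\label{thm:large}
Let $k\ge10^5n/\ln^3n$. W.h.p., $L$ has an inconspicuous permutation manipulation under which
\begin{enumerate}
\item the average rank of all women, and also that of the members, is at most
\[
(\ln n)^{O(1)}\exp\Big(20\sqrt{n/(k\ln n)}\Big);
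\]
\item all but $n^{3/4}$ women are strictly better off than in $\mu_0$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:eq}, such a manipulation must give up stability. We may assume $k\le n/\ln n$, since a larger coalition can let its extra members be truthful. Let $N=W\setminus L$ and $q=\lfloor k/3\rfloor$, and take disjoint sets $L_1,L_2,L_3\subseteq L$ of size $q$. One woman $w^*\in L_3$ will be kept without proposals. The women of $L_1$ stop the men who rank her very high, and the women of $L_2$ stop the others. The omitted proofs are in Appendix~\ref{app:large}.

\subsection{Offers and Their Costs}

Most men who rank $w^*$ very high meet no member before her. Such a man must be held by a truthful woman. All men whom she prefers to him must then be stopped before they reach her, and so on. We find a small system of such requirements by running an auxiliary process in which women make offers. Put
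\[
\tau=\frac{\ln^5n}{n},\qquad \ell=\Big\lfloor\frac{n\tau}2\Big\rfloor,\qquad
\rho_s=q+\frac{s}{n\tau}.
\]
Let $s^*$ be the largest $s$ with $\rho_s\le2n/\ln n$, and let $\rho^*=\rho_{s^*}$.

The \emph{short list} of $w\in N$ consists of the men with $x(m,w)\le\tau$, in her order of preference. We generate it from a sequence of independent \emph{draws} $(m,x)$, uniform on $M\times[0,\tau]$. Discard each draw that repeats an earlier man, and keep the first $\mathrm{Bin}(n,\tau)$ of the others. This gives the correct distribution. W.h.p.\ every short list has at least $\ell$ entries, so it contains each of the first $\ell$ draws that is not discarded. Also w.h.p., every man values his favorite in $L_1$ below $\tau$, because $q\tau\ge\ln^2n$. We assume both events.

\begin{algorithm2e}[ht]
\caption{The offer process}\label{alg:offer}
Each man $m$ holds an \emph{initial offer} from his favorite in $L_1$, and $a_m$ is its $x$-value\;
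Every woman in $N$ is free\;
\For{$s=1,\dots,s^*$}{
Choose $w$ uniformly among the \emph{active} women, who are free and have made fewer than $\ell$ draws\;
Let $(m,x)$ be her next draw; if she has drawn $m$ before, end this step\;
\eIf{$x<a_m$}{$m$ holds the offer $(m,w)$, $a_m\gets x$, and $w$ is no longer free\;
$m$ rejects his previous woman, who becomes free if she is in $N$\;}
{$m$ rejects $w$\;}
}
\end{algorithm2e}

\begin{definition}[Certificate and cost]
An \emph{offer} is a pair $(m,w)$ that is held at some time in Algorithm~\ref{alg:offer}. When $m$ rejects $w\in N$, the \emph{reason} is the first offer held by $m$ whose value is below $x(m,w)$. An initial offer is its own \emph{certificate} and has \emph{cost} $1$. The certificate of any other offer $(m,w)$ consists of that offer and the certificates of the reasons for all earlier rejections of $w$. Its cost is $1$ plus the sum of the costs of these reasons.
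\end{definition}

The size of a certificate is at most its cost. For $t>a_m$, let $c(m,t)$ be the cost of the first offer held by $m$ with value below $t$. For $t\le a_m$, let it be the cost of his current offer. Put
\[
\Omega=\sum_m\int_0^\tau c(m,t)\,dt,\qquad
B=\ln^7n\cdot\exp\Big(20\sqrt{n/(k\ln n)}\Big).
\]
Our assumption on $k$ gives $B\le n^{0.1}$.

\begin{lemma}\label{lem:cost}
W.h.p., Algorithm~\ref{alg:offer} finds an active woman at every step, and it ends with $\sum_ma_m\le0.55\ln n$ and $\Omega\le B/\ln n$.
\end{lemma}

Let $w^*$ be the first woman in $L_3$ such that $x(m,w^*)>a_m$ for all $m$ at the end of the process. For each $m$ with $x(m,w^*)\le\tau$, take the first offer held by $m$ with value below $x(m,w^*)$. Let $\C$ be the union of the certificates of these offers.

\begin{lemma}\label{lem:cert}
W.h.p., $w^*$ exists, $|\C|\le B$, and no woman of $L_1$ appears in two offers of $\C$.
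\end{lemma}

Let $W^*$ consist of $w^*$ and the women of $N$ who appear in $\C$. In the Gale-Shapley algorithm, call a proposal from $m$ to $w$ \emph{dangerous} if $w\in W^*$ and $x(m,w)>\tau$.

\begin{lemma}\label{lem:shield}
Suppose that $w$ ranks $m$ first whenever $(m,w)\in\C$ and $w\in L_1$. Whatever the other members report, $w^*$ receives no proposal until a dangerous proposal is made.
\end{lemma}
\begin{proof}
Consider a part of the run without dangerous proposals. We claim that $w$ never rejects $m$ if $(m,w)\in\C$. Otherwise, take the first such rejection. Then $w\notin L_1$, so $w$ is truthful and has a proposal from a man $m'$ whom she prefers to $m$. This proposal is not dangerous, so $m'$ precedes $m$ on her short list. Thus $m'$ rejected her in the offer process before she made the offer $(m,w)$. The reason is an offer $(m',w')\in\C$ with $x(m',w')<x(m',w)$. But then $w'$ rejected $m'$ before he proposed to $w$, a contradiction.

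A proposal from $m$ to $w^*$ that is not dangerous has $x(m,w^*)\le\tau$. In that case $\C$ contains an offer to $m$ with a smaller value, and by the claim he never gets past it.
\end{proof}

\subsection{Our Algorithm}

It remains to postpone the dangerous proposals. Let $K=\lfloor q/2\rfloor$ and $\delta=K/(n(B+1)\ln n)$, so that $\tau<\delta=o(1)$. The \emph{deadline} of $m$ is
\[
d_m=\min\big(\{\delta\}\cup\{x(m,w):w\in W^*,\ x(m,w)>\tau\}\big).
\]
A woman $w\in L_2$ \emph{suits} $m$ if $d_m/2<x(m,w)<d_m$ and $y(m,w)<\tau/d_m$.

\begin{algorithm2e}[ht]
\caption{An inconspicuous manipulation}\label{alg:manip}
Compute $w^*$, $\C$ and the deadlines, and start from the true lists\;
For each $(m,w)\in\C$ with $w\in L_1$, let $w$ move $m$ to the top\;
Simulate the Gale-Shapley algorithm, checking before each proposal:\\
\If{a man $m$ is about to make his first proposal of value above $d_m/2$, and fewer than $K$ men are flagged}{
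Flag $m$, choose an unused $w\in L_2$ who suits him, and let her move $m$ to the top\;}
\Return{the members' lists}\;
\end{algorithm2e}

A flagged man has not yet proposed to the woman chosen for him, so her change is consistent with the run so far. The simulation is therefore a valid run on the returned lists.

\begin{lemma}\label{lem:flag}
W.h.p., at most $K/2$ men have $d_m<\delta$, we have $\sum_m1/d_m\le nB\ln^5n$, and Algorithm~\ref{alg:manip} finds an unused suitable woman for every flagged man.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Algorithm~\ref{alg:manip} flags $K$ men. Otherwise every man who passes $d_m/2$ is flagged, and he then stops before his deadline. No dangerous proposal is made, so by Lemma~\ref{lem:shield} $w^*$ stays unmatched, which is impossible. By Lemma~\ref{lem:flag}, there is a set $H$ of $\lceil K/2\rceil$ flagged men with deadline $\delta$. Each of them proposes to every woman of value at most $\delta/2$.

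For any fixed set $H$ of this size, let $b_w$ be the least $y(m,w)$ over the men $m\in H$ with $x(m,w)\le\delta/2$, or $1$ if there is none. The $b_w$ are independent, and $\Pr[b_w>t]\le e^{-K\delta t/4}$. Hence $\E\,e^{K\delta b_w/8}\le2$, and
\[
\Pr\Big[\sum_wb_w\ge\frac{16n}{K\delta}\Big]\le(2/e^2)^n.
\]
There are at most $2^n$ sets $H$, so w.h.p.\ all of them satisfy $\sum_wb_w\le16n/(K\delta)\le16(B+1)\ln^7n$.

Let $y_w$ be the $y$-value of the partner of $w$ in the induced matching. A truthful woman has $y_w\le b_w$. A woman chosen for a flagged man $m$ ends with him or with her true best suitor, so $y_w\le\max(\tau/d_m,b_w)$. At most $B$ other women deviate. Therefore
\[
\sum_wy_w\le\sum_wb_w+\tau\sum_m\frac1{d_m}+B\le2B\ln^{10}n.
\]
By Lemma~\ref{lem:rank}, the women's average rank is $O(B\ln^{10}n)$. The members' average is at most $n/k\le\ln^3n$ times larger. This proves part~1.

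The same sum shows that at most $n^{0.7}$ women have $y_w>n^{-1/2}$. In the truthful run, the $y$-value of each proposal can be drawn when the proposal is made. By Fact~\ref{fact}, the expected number of proposals with $y$-value at most $n^{-1/2}$ is at most $\sqrt n(1+\ln n)$. So w.h.p.\ at most $n^{0.6}$ women have such a partner in $\mu_0$. All the remaining women are strictly better off.
\end{proof}

\section{Conclusion}

In the uniformly random market, complete lists raise the number of women needed to overturn the Gale-Shapley algorithm from one to $n/(\ln n)^{3+o(1)}$. Smaller coalitions gain almost nothing, and neither do coalitions of any size that insist on a stable outcome or play a Nash equilibrium. Larger coalitions gain a factor of $n^{1-o(1)}$ in average rank.

We conjecture that the factor $\ln\ln n$ in Theorem~\ref{thm:small} can be removed. The manipulation in Theorem~\ref{thm:large} may harm a vanishing fraction of the members, and we leave open the critical size when no member may lose. It would also be useful to find the critical size under correlated preferences and in many-to-one markets.

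\appendix
\section*{APPENDIX}

\section{Omitted Proofs in Section~\ref{sec:pre}}\label{app:pre}

\subsection{Proof of Lemma~\ref{lem:rank}}

Let $J_m$ be the largest $j$ for which the $j$-th smallest value of $m$ is at most $j/((1+\varepsilon)n)$, or $0$ if there is none. In every state, the rank of $\alpha(m)$ is at most $(1+\varepsilon)n\alpha_m+J_m$. A given $j$ has the stated property exactly when a binomial variable with mean $j/(1+\varepsilon)$ is at least $j$. By the Chernoff bound, this has probability at most $e^{-cj}$ for some $c=c(\varepsilon)>0$. Hence $\E J_m=O(1)$, and w.h.p.\ $\sum_mJ_m\le n\sqrt{\ln n}$.\qed

\section{Omitted Proofs in Section~\ref{sec:small}}\label{app:small}

\subsection{Proof of Lemma~\ref{lem:comp}}

Given two states, partition the men into
\[
X=\{m:\alpha_m<\alpha'_m\},\qquad Y=\{m:\alpha_m>\alpha'_m\},\qquad Z=\{m:\alpha_m=\alpha'_m\},
\]
and let $i=|X|$ and $j=|Y|$. Put
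\[
A=|\alpha\wedge\alpha'|,\qquad u=\sum_{m\in X}(\alpha'_m-\alpha_m),\qquad v=\sum_{m\in Y}(\alpha_m-\alpha'_m).
\]
Then $|\alpha|=A+v$ and $|\alpha'|=A+u$, and the join has level $\sigma=A+u+v$. By symmetry we may assume $u\le v$. Both inequalities of the lemma hold if $u\le\theta(A+u)$. Call a pair \emph{bad} if it satisfies the hypotheses of the lemma, $u\le v$, and $u>\theta(A+u)$. A bad pair has $i,j\ge1$. We bound the expected number of bad pairs.

\paragraph{The structure of a pair.}
The \emph{ends} of $m$ are the pairs $(m,\alpha(m))$ and $(m,\alpha'(m))$. His \emph{first} end is the one used in the meet. A man in $X\cup Y$ also has a \emph{second} end.

Call a woman \emph{regular} if some man is placed at her in each of $\alpha$, $\alpha'$ and $\alpha\wedge\alpha'$, and every man placed at her in $\alpha$ or $\alpha'$ is settled in that state. Settled men occupy distinct women, and the meet has defect at most $2D$. So the number $d$ of irregular women is at most $(D+D+2D)+2D=6D$.

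A regular woman $w$ has exactly one man in each of $\alpha$ and $\alpha'$. Let $m$ be placed at her in the meet.
\begin{itemize}
\item If $m\in Z$, then $w$ carries his end and no other. We say that she has \emph{type} $Z$.
\item If $m\in X$, then he is her man in $\alpha$. In $\alpha'$ he is her suitor but is placed elsewhere, so her man $m'$ in $\alpha'$ has $y(m',w)<y(m,w)$. Since $m$ is settled in $\alpha$, the man $m'$ is not her suitor in $\alpha$. Thus $m'\in X$, and $w$ carries the first end of $m$ and the second end of $m'$. She has type $X$.
\item If $m\in Y$, the situation is symmetric, and she has type $Y$.
\end{itemize}
Call an end \emph{loose} if its woman is irregular. Each regular woman carries one first end, so exactly $d$ first ends are loose. If $d_X$ of these belong to men in $X$, then $i-d_X$ women have type $X$, and so exactly $d_X$ second ends of men in $X$ are loose. Define $d_Y$ likewise. There are $d+d_X+d_Y\le12D$ loose ends in all.

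\paragraph{Counting patterns.}
A \emph{pattern} records $X$, $Y$, the two maps and the set of regular women, subject to the rules above. Fix $i$ and $j$. There are $\binom{n}{i,j,n-i-j}$ choices of $X$ and $Y$. The loose ends can be chosen in at most $\sum_{t\le12D}\binom{2n}{t}\le(n/D)^{12D}$ ways.

The other first ends go to distinct women, in $n!/d!$ ways, and this determines the regular women and their types. The other second ends can be assigned in at most $(i-d_X)!\,(j-d_Y)!$ ways, and the loose ends in at most $d^{\,d+d_X+d_Y}$ ways. Since $d^{\,t}\le e^dt!$ for every $t$, the number of patterns is at most
\begin{equation}\label{eq:count}
\binom{n}{i,j,n-i-j}\,(n/D)^{12D}e^{18D}\;n!\,i!\,j!.
\end{equation}

\paragraph{The probability of a pattern.}
Condition on the $x$-values of all ends, which fixes the cutoffs. Let $w$ have type $X$, and let $b_1<b_2$ be the $y$-values of her second and first ends. For each man $m$ without an end at $w$, the point $(x(m,w),y(m,w))$ must avoid
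\[
\big([0,\alpha'_m]\times[0,b_1]\big)\cup\big([0,\alpha_m]\times[0,b_2]\big).
\]
This set has area $b_1\max(\alpha_m,\alpha'_m)+(b_2-b_1)\alpha_m$. All these points avoid their sets with probability at most
\[
\exp\big(-b_1(\sigma-r_w)-(b_2-b_1)(|\alpha|-r'_w)\big),
\]
where $r_w$ and $r'_w$ are the contributions to $\sigma$ and $|\alpha|$ of the two men with an end at $w$. Integrating over $b_1>0$ and $b_2-b_1>0$ gives $1/((\sigma-r_w)(|\alpha|-r'_w))$. A woman of type $Y$ gives the same bound with $\alpha'$ in place of $\alpha$. A woman of type $Z$ gives $1/(\sigma-r_w)$.

We have $r_w\le2\le\sigma/2$, and $\sum_wr_w\le2\sigma$ because each man has at most two ends. As $(1-t)^{-1}\le e^{2t}$ on $[0,\frac12]$, dropping all the terms $r_w$ costs a factor of at most $e^4$. The same holds for the corrections to $|\alpha|$ and to $|\alpha'|$. The columns are independent, and $\sigma\le2\Lambda$. So the conditional probability of the pattern is at most
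\begin{equation}\label{eq:prob}
e^{12}(2\Lambda)^{12D}\,\sigma^{-n}(A+v)^{-i}(A+u)^{-j}.
\end{equation}

\paragraph{Summing up.}
Parametrize the $x$-values of the ends by the $n$ cutoffs of the meet, the $i$ gaps in $X$ and the $j$ gaps in $Y$. The density of their sums $(A,u,v)$ is at most
\[
\frac{A^{n-1}}{(n-1)!}\cdot\frac{u^{i-1}}{(i-1)!}\cdot\frac{v^{j-1}}{(j-1)!}.
\]
Multiply this by~\eqref{eq:count} and~\eqref{eq:prob}, and sum over $i$ and $j$ by the multinomial theorem. With $Q=e^{12+18D}(2n\Lambda/D)^{12D}$, the expected number of bad pairs is at most
\[
Qn^3\int\frac{g^n}{Auv}\,dA\,du\,dv,\qquad
g=\frac A\sigma\Big(1+\frac u{A+v}+\frac v{A+u}\Big),
\]
where the integral is over the triples allowed for a bad pair. On this region $v/\sigma\ge u/(A+2u)\ge\theta/2$, and therefore
\[
1-g=\frac{uv}{\sigma}\Big(\frac1{A+u}+\frac1{A+v}\Big)\ge\frac u{A+u}\cdot\frac v\sigma\ge\frac{\theta^2}2.
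\]
Also $g/A\le(1+\sigma/4)/\sigma\le1$ and $u,v\ge4\theta\ge1/n$, and the region lies in $[0,n]^3$. The expectation is thus at most $Qn^8e^{-(n-1)\theta^2/2}$. Since $D\ln(n\Lambda/D)\ge\ln n$, we have $\ln(Qn^9)=O(D\ln(n\Lambda/D))$. A large enough $C_0$ makes the expectation at most $1/n$.\qed

\subsection{Proof of Lemma~\ref{lem:cap}}

Delete the women of $L\cup\{w\}$, and place each man at his favorite remaining woman. While the level is below $2\ln n$, take the unsettled man of least index who has a next remaining woman, and move him to her. Stop also if there is no such man. Let $\nu^w$ be the final state. We show that the required properties fail with probability $o(1/n)$ for each $w$.

Except with probability $n^{-2+o(1)}$, every man values his first remaining woman below $3\ln n/n$ and his last one above $1/2$. The initial level is then at most $3\ln n$, and each move adds at most $1$. At least $k$ men are unsettled at all times, and they cannot all be at their last woman while the level is below $2\ln n<k/2$. Hence $2\ln n\le|\nu^w|\le3\ln n$.

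A best suitor is never moved, so every remaining woman with a suitor has a settled man. The defect is therefore at most $k+1$ plus the number of remaining women without a suitor. Suppose that a set $U$ of $k$ remaining women has no suitor. The run then coincides with the run in which $U$ is deleted as well, whose final state is independent of the columns of $U$. If that state has level at least $2\ln n$, it gives $U$ no suitor with probability at most $e^{-2k\ln n}$. There are at most $n^k$ sets $U$, so the defect is at most $2k$ except with probability $n^{-k}$.

Finally, given $\nu^w$, the number of pairs $(m,w')$ with $w'\in L$ and $x(m,w')\le\nu^w_m$ is a sum of independent indicators with mean $k|\nu^w|\le3k\ln n$. The Chernoff bound gives the second property.\qed

\section{Omitted Proofs in Section~\ref{sec:large}}\label{app:large}

\subsection{Proof of Lemma~\ref{lem:cost}}

For the analysis, we run Algorithm~\ref{alg:offer} on the sequences of draws regardless of the lengths of the short lists, and we cap the initial values at $\tau$. W.h.p.\ this changes nothing. If no woman is active at some step, we make a dummy draw that has no effect. The $s^*\le2n\ln^4n$ draws are then independent and uniform on $M\times[0,\tau]$.

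\begin{claim}\label{claim:conc}
W.h.p., the following hold after $s$ steps, for every $s\le s^*$.
\begin{enumerate}
\item[(a)] At least $nq/(4\rho_s)$ men hold their initial offer.
\item[(b)] At least $n/4$ men have $a_m\ge1/\rho^*$.
\item[(c)] If no dummy draw has been made, then $\sum_ma_m^2\le3n/\rho_s^2$ and $\sum_ma_m\le1.05\,n/\rho_s$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\bar a_m\le a_m$ be the minimum of the initial value of $m$ and the values of all draws so far that name him, including discarded and dummy draws. For $t<\tau$,
\[
\Pr[\bar a_m>t]=(1-t)^q\Big(1-\frac t{n\tau}\Big)^s.
\]
This is at most $e^{-\rho_st}$, and it is at least $1/3$ for $t\le1/\rho_s$. Hence $\E\bar a_m\le1/\rho_s$, $\E\bar a_m^2\le2/\rho_s^2$, and $\Pr[\bar a_m\ge1/\rho^*]\ge1/3$. The probability that no draw beats the initial value of $m$ is at least
\[
\int_0^{1/\rho_s}q(1-t)^{q-1}\Big(1-\frac t{n\tau}\Big)^sdt\ge\frac q{3\rho_s}.
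\]
The four corresponding sums over $m$ are functions of $n+s$ independent variables, and changing one variable affects at most two terms. By the bounded differences inequality, w.h.p.\ and for all $s$, the two counts are within $n^{0.6}$ of their means, $\sum\bar a_m$ is within $n^{0.6}\tau$ of its mean, and $\sum\bar a_m^2$ is within $n^{0.6}\tau^2$ of its mean. These errors are negligible, which proves (a) and (b).

A draw is discarded with probability at most $\ell/n$, so w.h.p.\ at most $\ln^{10}n$ draws are discarded. In the absence of dummy draws, $a_m=\bar a_m$ unless $m$ is named by one of them. Since $a_m\le\tau$, this proves (c).
\end{proof}

\begin{claim}\label{claim:active}
W.h.p., after $s$ steps the number $f_s$ of active women is at least $nq/(5\rho_s)$, for every $s\le s^*$.
\end{claim}
\begin{proof}
Call a draw \emph{final} if it is accepted and no later draw names the same man with a smaller value. A woman never draws again after a final draw. Suppose that (b) holds when she draws. With probability at least $(n/4-\ell)/(n\tau\rho^*)\ge1/(5\tau\rho^*)$, she draws a new man with $a_m\ge1/\rho^*$, and a value below $1/\rho^*$. Given this, the draw is final with probability at least $(1-1/(n\tau\rho^*))^{s^*}\ge1/3$.

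Conditioning on the past at each of her draws in turn, the probability that she makes $\ell$ draws while (b) holds is at most
\[
\Big(1-\frac1{15\tau\rho^*}\Big)^{\ell-1}=n^{-1/60+o(1)}.
\]
So w.h.p.\ at most $n^{0.99}$ women make $\ell$ draws. The number of free women equals the number of men holding an initial offer, minus $k$. By (a),
\[
f_s\ge\frac{nq}{4\rho_s}-k-n^{0.99}\ge\frac{nq}{5\rho_s},
\]
where we used $nq/\rho_s\ge q\ln n/2$.
\end{proof}

Thus w.h.p.\ no dummy draw is made, and (c) gives $\sum_ma_m\le0.55\ln n$ at the end. It remains to bound $\Omega$. For $w\in N$, let $c_w$ be $1$ plus the total cost of the reasons for her rejections so far. Let $\Gamma$ be the sum of $c_w$ over the free women. Consider a step in which $w$ draws $(m,x)$.
\begin{itemize}
\item If the draw is discarded, nothing changes.
\item If $m$ rejects $w$, then $\Gamma$ grows by $c(m,x)$, and $\Omega$ is unchanged.
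\item If $m$ accepts, the new offer has cost $c_w$, and $w$ leaves the sum $\Gamma$. If his previous woman is in $N$, she enters the sum with the cost of her offer plus $c_w$. So $\Gamma$ grows by at most the cost of the old offer, which is $c(m,x)$. The function $c(m,\cdot)$ changes only on $[0,a_m]$, where it becomes $c_w$. So $\Omega$ grows by at most $a_mc_w$.
\end{itemize}
The woman is chosen independently of her draw, and $\E c_w\le\Gamma/f_s$. Put $\lambda_s=\sqrt{15/(q\rho_s)}$. As long as the bounds in (c) and Claim~\ref{claim:active} hold, the conditional expected increments satisfy
\[
\E[\Delta\Gamma]\le\frac{\Omega}{n\tau},\qquad
\E[\Delta\Omega]\le\frac{\sum_ma_m^2}{n\tau}\cdot\frac\Gamma{f_s}\le\frac{\lambda_s^2\,\Gamma}{n\tau}.
\]
Let $\Phi_s=\lambda_s\Gamma+\Omega$ after $s$ steps, and set it to zero from the first time one of those bounds fails. Since $\lambda_s$ decreases, we get $\E\Phi_{s+1}\le(1+\lambda_s/(n\tau))\,\E\Phi_s$. Moreover, $\Phi_0\le\lambda_0n+n\tau\le2\ln^5n$, and
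\[
\sum_{s<s^*}\frac{\lambda_s}{n\tau}\le1+\int_q^{\rho^*}\sqrt{\frac{15}{q\rho}}\,d\rho
\le1+2\sqrt{\frac{15\rho^*}q}\le1+20\sqrt{\frac n{k\ln n}}.
\]
Hence $\E\Phi_{s^*}=O(B/\ln^2n)$. By Markov's inequality, w.h.p.\ $\Omega\le B/\ln n$.\qed

\subsection{Proof of Lemma~\ref{lem:cert}}

The offer process does not use the columns of $L_3$. Given the process, each woman of $L_3$ qualifies independently with probability $\prod_m(1-a_m)\ge n^{-0.6}$. So w.h.p.\ $w^*$ exists. Given her identity, $x(m,w^*)$ is uniform on $(a_m,1]$, and therefore
\[
\E|\C|\le\sum_m\frac1{1-a_m}\int_{a_m}^\tau c(m,t)\,dt\le2\Omega\le\frac{2B}{\ln n}.
\]
Thus w.h.p.\ $|\C|\le B$. So far we have used only the value of each man's favorite in $L_1$, and not her identity. These identities are independent and uniform on $L_1$. Two initial offers of $\C$ share a woman with probability at most $B^2/q=o(1)$.\qed

\subsection{Proof of Lemma~\ref{lem:flag}}

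Condition on $W^*$, on the data used to construct it, and on which pairs in the columns of $W^*$ have $x$-value above $\tau$. Those values are uniform on $(\tau,1]$. As $|W^*|\le B+1$, the expected number of men with $d_m<\delta$ is at most $n(B+1)\delta=K/\ln n$. Also
\[
\E\sum_m\frac1{d_m}\le\frac n\delta+n(B+1)\frac{\ln(1/\tau)}{1-\tau}=O(nB\ln^4n).
\]
Markov's inequality gives the first two statements.

The deadlines do not depend on the columns of $L_2$. Since $\delta=o(1)$, w.h.p.\ each man has at most $q/4$ women of $L_2$ with value at most $\delta$. Reveal all columns outside $L_2$, and all pairs $(m,w)$ with $w\in L_2$ and $x(m,w)\le d_m/2$. While flagging continues, the simulation uses no other pair of $m$ until he is flagged. At that moment, at least $q-K-q/4\ge q/4$ unused women of $L_2$ have unrevealed pairs with him. Each of them suits him independently, with probability at least $(d_m/2)(\tau/d_m)=\tau/2$. So none suits him with probability at most $e^{-q\tau/8}\le e^{-\ln^2n}$. A union bound over the flagged men completes the proof.\qed

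\end{document}
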